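\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\uv}{\mathbf{e}_1}

\begin{document}

\title{Ordered Orthogonal Arrays of Every Strength\\ over All Large Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every $m$ there is a number $v_0(m)$ such that an ordered orthogonal array $OOA(t,m,t,v)$ of index one exists for every alphabet size $v\geq v_0(m)$ and every strength $t$. The threshold does not depend on $t$, and there is no arithmetic condition on $v$. The same construction shows that, for each dimension $s$, there is a $(0,s)$-sequence in every sufficiently large base. Earlier constructions of unbounded strength are products of arrays over finite fields. They need $m\leq q_1+1$, where $q_1$ is the smallest prime power in the factorization of $v$, and so they stop at $m=3$ when $v\equiv 2\pmod 4$. We use function fields to fold the covering conditions of all strengths onto a single finite problem about cosets in an abelian group. We then solve that problem first with integer multiplicities, and next with multiplicities $0$ and $1$.
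\end{abstract}

\section{Introduction}

\IEEEPARstart{O}{rdered} orthogonal arrays (OOAs) were defined by Lawrence \cite{Lawrence} and by Mullen and Schmid \cite{MS} to give a finite description of the nets used in quasi-Monte Carlo integration \cite{N,Nbook}. We follow the notation of Castoldi, Moura, Panario and Stevens \cite{CMPS}. All arrays in this paper have index one, which means that they have the least conceivable number of rows. For small arrays of larger index, see Schmidt and Wei{\ss} \cite{SW}.

Write $[m]=\{1,\ldots,m\}$, and let $2\leq t\leq ms$. Consider an array on $v$ symbols, with $v^t$ rows and with columns indexed by $[m]\times[s]$. A set of columns is \emph{left-justified} if it equals $\{(i,j):j\leq k_i\}$ for some $k_1,\ldots,k_m\geq0$. The array is an $OOA(t,m,s,v)$ if, on each left-justified set of $t$ columns, every $t$-tuple of symbols occurs in exactly one row. We call $t$ the \emph{strength}. For $s=1$ these are the orthogonal arrays of index one. The central case is $s=t$, from which the other cases follow by deleting columns or adding arbitrary ones. An $OOA(t,m,t,v)$ is equivalent to a $(0,t,m)$-net in base $v$, and to a maximum distance separable (MDS) code in the Niederreiter-Rosenbloom-Tsfasman (NRT) metric.

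If $q$ is a prime power, then an $OOA(t,q+1,t,q)$ exists for every $t$. In the language of nets this is due to Faure \cite{Faure} and Niederreiter \cite{N}, and in the language of codes to Rosenbloom and Tsfasman \cite{RT} and Skriganov \cite{Skr}. Castoldi et al.\ \cite{CMPS} obtain these parameters from linear feedback shift registers. In all of these results the strength is unlimited although the alphabet is fixed. It is natural to ask which other alphabets have this property.

Let $q_1$ be the smallest of the prime powers in the factorization of $v$. Taking products gives an $OOA(t,m,t,v)$ for all $t$ when $m\leq q_1+1$. In the other direction, an $OOA(t,m,t,v)$ yields $m-2$ mutually orthogonal Latin squares of order $v$. Both facts go back to Niederreiter \cite{N,Nbook}. For $t=2$ the product bound is MacNeish's bound for Latin squares, and Chowla, Erd\H{o}s and Straus \cite{CES} proved that every $m$ is in fact attained for all large $v$. A similar statement holds for each fixed $t$, by combining \cite{Lawrence} with the orthogonal arrays provided by Keevash \cite{K2}, but this approach forces $v$ to grow with $t$. To the best of our knowledge, there was no $v$ for which the product bound was known to be exceeded at all strengths. In particular, no $v\equiv2\pmod4$ was known to admit an $OOA(t,4,t,v)$ for every $t$.

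Our main result is Theorem~\ref{thm:main}: \emph{for every $m$, each sufficiently large integer $v$ admits an $OOA(t,m,t,v)$ for all $t$ simultaneously.} The arrays of different strengths fit together, and we obtain $(0,s)$-sequences in all sufficiently large bases (Theorem~\ref{thm:seq}).

The difficulty is that the number of left-justified sets grows with $t$, while a fixed alphabet offers a fixed amount of freedom. In Section~\ref{sec:prelim} we introduce periodic frames, for which the condition imposed by a left-justified set depends only on $k_1,\ldots,k_m$ modulo a fixed number. In Section~\ref{sec:small} we construct, for each small prime, a periodic frame whose conditions can be met if rows may have negative multiplicity. In Section~\ref{sec:large} we construct, for each large prime power, a periodic frame that assigns different directions in a plane to different conditions. In Section~\ref{sec:abs} we use these directions to remove the negative multiplicities. The main theorem follows in Section~\ref{sec:main}. Section~\ref{sec:compare} compares it with earlier methods, and Section~\ref{sec:other} treats nets, sequences and codes.

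\section{Preliminaries on Frames and Transversals}\label{sec:prelim}

Fix $m\geq2$. For $D=(d_1,\ldots,d_m)\in\Z^m$ put $\deg D=\sum d_i$. Vectors are compared entry by entry, and $\uv=(1,0,\ldots,0)$.

A \emph{transversal} of a family of subgroups of an abelian group is a set that meets every coset of every member exactly once. If the group $Y$ is finite, a \emph{signed transversal} is a function $w\colon Y\to\Z$ whose sum over each of these cosets is $1$.

\begin{definition}
A \emph{$v$-frame of index $\lambda$} is a countable abelian group $E$ with subgroups $E_i(d)$, for $i\in[m]$ and $d\in\Z$, such that
\begin{enumerate}
\item[(1)] $E_i(d+1)$ is a subgroup of $E_i(d)$ of index at most $v$;
\item[(2)] the group $E(D)=\bigcap_i E_i(d_i)$ has order $\lambda v^{-\deg D}$ whenever $\deg D\leq0$.
\end{enumerate}
A \emph{transversal of the frame} is a transversal of $\{E(D):\deg D=0\}$.
\end{definition}

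The direct product of a $v$-frame and a $v'$-frame is a $vv'$-frame, and a product of transversals is a transversal. A frame of index one is its own transversal.

\begin{example}\label{ex:rational}
Let $q\geq m$ be a prime power and let $\beta_1,\ldots,\beta_m\in\F_q$ be distinct. Let $E$ consist of the rational functions that vanish at infinity and have no poles outside the $\beta_i$. Put $E_i(d)=\{f\in E:\ord_{\beta_i}f\geq d\}$. The elements of $E(D)$ are the functions $h\prod(x-\beta_i)^{d_i}$, where $h$ is a polynomial of degree less than $-\deg D$. So $E$ is a $q$-frame of index one. It underlies the classical arrays.
\end{example}

We attach digits to the elements of a $v$-frame. Inside each coset of $E_i(d)$, give the cosets of $E_i(d+1)$ distinct labels from $\{0,\ldots,v-1\}$. Let $\delta_{i,d}(f)$ be the label of $f+E_i(d+1)$.

\begin{proposition}\label{prop:frame}
Let $T$ be a transversal of a $v$-frame, let $\deg D=-t\leq0$, and let $K$ be a coset of $E(D)$. Then $|K\cap T|=v^t$. Form the array that has the entry $\delta_{i,d_i+j-1}(f)$ in row $f\in K\cap T$ and column $(i,j)\in[m]\times[t]$. On every left-justified set of $t$ columns, each $t$-tuple occurs exactly once. In particular, an $OOA(t,m,t,v)$ exists for every $t\geq2$.
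\end{proposition}

\begin{IEEEproof}
Let $k_1,\ldots,k_m\geq0$ have sum $t$, and put $D'=D+(k_1,\ldots,k_m)$. The coset $K$ is a union of $v^t$ cosets of $E(D')$, each containing one element of $T$. Two rows that agree on the columns $(i,j)$ with $j\leq k_i$ lie in the same coset of $E(D')$, so they are equal. Hence all $v^t$ tuples occur.
\end{IEEEproof}

\begin{definition}
A homomorphism $\psi$ from a frame $E$ to a finite abelian group $Y$ is \emph{$N$-periodic} if, for $\deg D=0$, it is injective on $E(D)$ and the image $\psi(E(D))$ depends only on $D$ modulo $N$. It is \emph{balanced} if these images have a signed transversal.
\end{definition}

If $\psi$ is $N$-periodic, then it maps each coset of $E(D)$ bijectively onto a coset of $\psi(E(D))$. This proves the following reduction.

\begin{proposition}\label{prop:pullback}
If $\psi$ is $N$-periodic and $S$ is a transversal of the subgroups $\psi(E(D))$ with $\deg D=0$, then $\psi^{-1}(S)$ is a transversal of the frame.
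\end{proposition}

There are at most $N^{m-1}$ such subgroups. Even a signed transversal can fail to exist. For the three subgroups of order $2$ in $\F_2^2$, any two points form a coset, which forces $w\equiv1/2$.

We also need two known results. The codegree of two vertices of a hypergraph is the number of edges containing both. The first result is a special case of \cite[Theorem 2]{MR}; see also \cite[Section 2]{EGJ}.

\begin{theorem}[Molloy and Reed]\label{thm:MR}
Let $n\geq2$, and let $\Delta$ be sufficiently large in terms of $n$. If an $n$-uniform hypergraph has degrees at most $\Delta$ and codegrees at most $\Delta^{1/4}$, then its edges can be partitioned into at most $\Delta+\Delta^{1-1/(2n)}$ matchings.
\end{theorem}

\begin{theorem}[Bene\v{s} networks {\cite{Benes}, \cite[Section 3.2]{Leighton}}]\label{thm:Benes}
For every $k\geq1$ there is a directed graph with $O(k\log 2k)$ nodes, out-degrees at most $2$, and $k$ inputs and $k$ outputs, in which any set of inputs can be joined to any equally large set of outputs by node-disjoint paths.
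\end{theorem}

\section{Periodic Frames over Small Fields}\label{sec:small}

In this section we construct a $p$-frame with a balanced periodic map for every prime $p$. Like Niederreiter and Xing \cite{NX}, we use a function field with many rational places. We refer to \cite{Sti} for the Riemann-Roch theorem and for differentials.

Choose a function field $F/\F_p$ with distinct rational places $P_1,\ldots,P_m,P_\infty$; such fields exist for all $p$ and $m$ \cite{NX}. Let $g$ be its genus and $\kappa$ its class number, and put $c=2g+m+3$. We identify $D\in\Z^m$ with the divisor $\sum d_iP_i$, and write $L(D)$ for its Riemann-Roch space. Let $\cO$ be the ring of functions with no poles outside $P_1,\ldots,P_m$. For nonzero $f\in\cO$ put
\[
D_f=(-\ord_{P_1}f,\ldots,-\ord_{P_m}f),\qquad h(f)=\deg D_f .
\]
Thus $f\in L(D)$ if and only if $D\geq D_f$. The \emph{height} $h(f)$ is the degree of the part of the zero divisor of $f$ that lies outside $P_1,\ldots,P_m$. In particular, $0\leq\ord_{P_\infty}f\leq h(f)$, and units have height zero.

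Let $J$ be a power of $p$, to be chosen later. Let $\cR$ be the local ring at $P_\infty$ modulo the $J$th power of its maximal ideal, so that $\dim\cR=J$. We write $\bar f$ and $\bar L(D)$ for images in $\cR$. Reduction is injective on $L(D)$ when $\deg D<J$. Put
\[
U=\{u\in\cO^\times:\bar u=1\},\qquad N=\kappa J .
\]
If $\deg D=0$, then $\kappa D=D_y$ for a unit $y$ with $y(P_\infty)=1$. Therefore $ND=D_u$ for the element $u=y^J$ of $U$. Since $L(D'+D_u)=uL(D')$, we obtain
\begin{equation}\label{eq:period}
\bar L(D)=\bar L(D')\quad\text{if $\deg D=\deg D'$ and $D\equiv D'\pmod N$.}
\end{equation}

We first show that $U$ accounts for all coincidences between functions of small height. The proof uses a logarithmic derivative, as in the $abc$ theorem for function fields \cite{Mason}.

\begin{lemma}\label{lem:rigid}
If nonzero $f,f'\in\cO$ have height at most $J/c$ and $\bar f=\bar f'$, then $f'/f\in U$.
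\end{lemma}

\begin{IEEEproof}
Put $z=f'/f$ and assume $z\neq1$. We have $\ord_{P_\infty}(z-1)\geq J-J/c>0$, so $z$ is not constant. Write $z=y^{p^k}$, where $y$ is not a $p$th power, and let $j=\ord_{P_\infty}(y-1)$. Then $jp^k\geq J-J/c$.

The differential $dy/y$ is nonzero and vanishes to order at least $j-1$ at $P_\infty$. Its poles are simple and lie among the zeros and poles of $y$, so their total degree is at most $m+2J/(cp^k)$. Its divisor has degree $2g-2$. Hence
\[
J-J/c\leq jp^k\leq(2g+m-1)p^k+2J/c .
\]
This says that $(c-3)J/c\leq(c-4)p^k$, and so $p^k>J/c$.

At a place other than $P_1,\ldots,P_m$, the order of $z$ is a multiple of $p^k$ and has absolute value at most $J/c$. It is therefore zero, and $z\in\cO^\times$. Finally $jp^k>J-p^k$. As $J$ is a power of $p$ and $j\geq1$, this gives $jp^k\geq J$, that is, $\bar z=1$.
\end{IEEEproof}

Put $\rho=J/(c(m+1))$.

\begin{lemma}\label{lem:cover}
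There is a constant $C$, independent of $J$, with the following property. If $\rho\geq2m$, there are $G_1,\ldots,G_C\in\Z^m$ of degree at most $\rho$ such that every nonzero $f\in\cO$ of height at most $\rho/2$ satisfies $uf\in L(G_k)$ for some $u\in U$ and some $k$.
\end{lemma}

\begin{IEEEproof}
Choose $u\in U$ so that the first $m-1$ entries of $D_{uf}$ lie in $[0,N)$. The last entry then lies in $[-mN,\rho]$. Round each entry up to a multiple of $\sigma=\lfloor\rho/(2m)\rfloor$. The resulting vector $G$ has degree at most $\rho$, and $uf\in L(G)$. Since $\sigma\geq\rho/(4m)$, the ratios $N/\sigma$ and $\rho/\sigma$ are bounded independently of $J$. So is the number of possible $G$.
\end{IEEEproof}

Now set
\[
r=g+2m+2C,\qquad \mu=r+g-1,
\]
and fix $J$ so large that $\rho\geq2\mu$. If $\deg D=\mu$, then $\dim\bar L(D)=r$. Let $Z\subseteq\cR$ be the union of these $r$-dimensional spaces. The \emph{level} of a nonzero $\chi\in Z$ is the least height of a function $f\in\cO$ with $\bar f=\chi$; it is at most $\mu$. We give $0$ the level $-1$.

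The next lemma is the key step. The set $Z$ can be much larger than $p^r$, and yet $r$ linear conditions suffice to separate an element from all others of the same or lower level.

\begin{lemma}\label{lem:isolate}
Every $\chi\in Z$ lies in an affine subspace $B(\chi)\subseteq\cR$ of codimension at most $r$ such that all other elements of $B(\chi)\cap Z$ have larger level than $\chi$.
\end{lemma}

\begin{IEEEproof}
Take $B(0)=\cR$. Otherwise write $\chi=\bar f$, where $h(f)$ is the level of $\chi$, and put
\[
D=D_f,\qquad H=D+\lfloor\rho\rfloor(1,\ldots,1),\qquad \ell=\dim L(D)\leq r .
\]
Since $\deg H\leq J/c$, reduction is injective on $L(H)$. For $i\in[m]$ fix a local parameter $\tau_i$ at $P_i$. Choose a linear form $\alpha_i$ on $\cR$ such that, for $f'\in L(H)$, the value $\alpha_i(\bar f')$ is the coefficient of $\tau_i^{-d_i}$ in $f'$. Then $\alpha_i(\chi)\neq0$.

Call an index $k\in[C]$ \emph{far} if $\bar L(G_k)\cap\bar L(D)=\{0\}$, and \emph{near} otherwise. If $k$ is far, every linear form on $\bar L(D)$ extends to a form on $\cR$ that vanishes on $\bar L(G_k)$. If $k$ is near, Lemma~\ref{lem:rigid} gives $u\in U$ and a nonzero $f_1\in L(D)\cap L(G_k+D_u)$. The vector $G_k+D_u-D_{f_1}$ has nonnegative entries with sum at most $\rho$, and $D_{f_1}\leq D$. Hence $G_k+D_u\leq H$, that is,
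\begin{equation}\label{eq:near}
uL(G_k)\subseteq L(H).
\end{equation}

We claim that there is a set of at most $r$ linear forms on $\cR$ that
\begin{enumerate}
\item[(a)] contains $\alpha_1,\ldots,\alpha_m$;
\item[(b)] contains, for each far $k$, a form vanishing on $\bar L(G_k)$ but not at $\chi$;
\item[(c)] separates the points of $\bar L(D)$.
\end{enumerate}
If $\ell<g+m+C$, we meet the three requirements separately, with at most $m+C+\ell\leq r$ forms. Suppose that $\ell\geq g+m+C$. By the Riemann-Roch theorem, $\deg D\geq2g-1+m$ and $\dim L(D-(1,\ldots,1))=\ell-m$. So the restrictions of the $\alpha_i$ to $\bar L(D)$ are independent. The forms on $\bar L(D)$ that do not vanish at $\chi$ span its dual space. We can therefore complete the $\alpha_i$ to a basis with $\ell-m\geq C$ such forms. Assign a different one of these to each far $k$, and extend it to $\cR$ as in (b). Extend the others arbitrarily. This uses $\ell\leq r$ forms and proves the claim.

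Let $B(\chi)$ be the set on which all these forms take the same values as at $\chi$. It does not contain $0$, by (a). Suppose that $\bar f'\in B(\chi)$ and $h(f')\leq h(f)$. Multiplying $f'$ by an element of $U$ changes neither $\bar f'$ nor $h(f')$. By Lemma~\ref{lem:cover} we may thus assume that $f'\in L(G_k)$ for some $k$. By (b), this $k$ is near, and so by (\ref{eq:near}) we may assume that $f'\in L(H)$. Now $\alpha_i(\bar f')\neq0$ for every $i$, which gives $D_{f'}\geq D$. Comparing degrees, $D_{f'}=D$. Hence $\bar f'\in\bar L(D)$, and $\bar f'=\chi$ by (c).
\end{IEEEproof}

\begin{theorem}\label{thm:small}
For every integer $a\geq2$ there is an $a$-frame with a balanced $N$-periodic map, for some $N\geq2$.
\end{theorem}

\begin{IEEEproof}
A product of balanced periodic maps is again one: take a common multiple of the periods and the product of the signed transversals. So we may assume that $a=p$ is prime, and use the notation above.

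Let $E$ be the space of differentials $\omega$ of $F$ that have $\ord_{P_\infty}\omega\geq-J$ and no poles outside $P_1,\ldots,P_m,P_\infty$. Define $E_1(d)$ by the condition $\ord_{P_1}\omega\geq d+\mu$, and $E_i(d)$ for $i>1$ by $\ord_{P_i}\omega\geq d$. Write $D^+=D+\mu\uv$. The space $E(D)$ consists of the differentials with divisor at least $D^+-JP_\infty$. For $\deg D\leq0$ the latter divisor has negative degree, so
\[
\dim E(D)=g-1+J-\deg D^+=J-r-\deg D .
\]
Thus $E$ is a $p$-frame of index $p^{J-r}$.

Let $Y$ be the dual space of $\cR$, and let $\psi(\omega)\in Y$ be the form $\bar f\mapsto\mathrm{res}_{P_\infty}(f\omega)$. Suppose that $\deg D=0$. If $\omega\in E(D)$ and $\psi(\omega)=0$, then $\omega$ is regular at $P_\infty$, and so $\omega=0$ because $\deg D^+>2g-2$. By the residue theorem, $\psi(E(D))$ annihilates $\bar L(D^+)$. Comparing dimensions gives
\[
\psi(E(D))=\bar L(D^+)^\perp ,
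\]
and $\psi$ is $N$-periodic by (\ref{eq:period}).

It remains to find a signed transversal. List $Z$ in order of nondecreasing level. By Lemma~\ref{lem:isolate}, the indicator function of $B(\chi)$ equals $1$ at $\chi$ and $0$ at all earlier elements. Some integer combination $\Phi$ of these functions therefore equals $1$ at $0$ and vanishes on $Z\setminus\{0\}$. Let $\zeta$ be a primitive complex $p$th root of unity. If $B$ is a subspace of codimension $k$, the indicator function of $\chi_0+B$ is $p^{-k}\sum_{y\in B^\perp}\zeta^{y(\chi-\chi_0)}$. All our codimensions are at most $r$, so
\[
\Phi(\chi)=p^{-r}\sum_{y\in Y}w(y)\zeta^{y(\chi)}\qquad\text{with } w(y)\in\Z[\zeta].
\]
For $y_0\in Y$ and $\deg D=0$, orthogonality of characters gives
\[
1=\sum_{\chi\in\bar L(D^+)}\Phi(\chi)\zeta^{-y_0(\chi)}=\sum_{y\in y_0+\bar L(D^+)^\perp}w(y).
\]
Composing $w$ with an additive map $\Z[\zeta]\to\Z$ that sends $1$ to $1$, we obtain a signed transversal.
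\end{IEEEproof}

\section{Periodic Frames over Large Fields}\label{sec:large}

Over a large field we can prescribe the period and make all the images different. We replace the rational functions of Example~\ref{ex:rational} by vectors of rational functions, and read their coefficients in a generic basis at each point.

\begin{theorem}\label{thm:large}
Let $N\geq2$, and let $q$ be a prime power that is sufficiently large in terms of $m$ and $N$. There is a $q$-frame $E$ of index $q$ with an $N$-periodic map $\psi\colon E\to\F_q^2$ such that, for $D$ and $D'$ of degree zero, the lines $\psi(E(D))$ and $\psi(E(D'))$ are equal only if $D\equiv D'\pmod N$.
\end{theorem}

\begin{IEEEproof}
Fix distinct $\beta_1,\ldots,\beta_m\in\F_q$. Let $M$ be the space of vectors in $\F_q(x)^N$ that have no poles outside the $\beta_i$; in particular they are regular at infinity. Let $A_1,\ldots,A_m$ be invertible $N\times N$ matrices over $\F_q$, to be chosen. Write $d=Nu+r$ with $0\leq r<N$. Let $M_i(d)$ consist of those $f\in M$ for which all entries of $A_if$ have order at least $u$ at $\beta_i$, and the first $r$ entries have order at least $u+1$. This is a decreasing chain whose steps have codimension at most one.

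For $\deg D\leq1$ write $d_i=Nu_i+r_i$ in the same way, and put $k=-\sum u_i$. Then $\sum r_i=Nk+\deg D$, so $k\geq0$. The elements of $M(D)=\bigcap M_i(d_i)$ are the vectors $f=h\prod(x-\beta_i)^{u_i}$, where $h\in\F_q[x]^N$ has degree at most $k$ and
\begin{equation}\label{eq:cond}
\text{the first $r_i$ entries of $A_ih(\beta_i)$ vanish, for each $i\in[m]$.}
\end{equation}
The value $f(\infty)$ is the coefficient of $x^k$ in $h$. For a given degree, both $k$ and the conditions (\ref{eq:cond}) depend only on $D$ modulo $N$.

{\it Step 1: two determinants.} For $\deg D=0$, let $\Delta_D$ be the determinant of the $Nk$ conditions (\ref{eq:cond}) on the vectors $h$ of degree less than $k$. For $\deg D=1$ and $z\in\F_q^N$, let $\ell_D(z)$ be the determinant of the $Nk+1$ conditions on $h=h'+\gamma zx^k$, where the unknowns are the scalar $\gamma$ and the vector $h'$ of degree less than $k$. Regard the entries of the $A_i$ as indeterminates. Then $\Delta_D$ is a polynomial, and $\ell_D$ is a linear form in $z$ with polynomial coefficients.

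We show that neither is zero. Index the coordinates by $\Z/N\Z$. Cut the list $0,1,\ldots,Nk+\deg D-1$, taken modulo $N$, into consecutive segments of lengths $r_1,\ldots,r_m$, in any order. No segment repeats a coordinate. Let $A_i$ be a permutation matrix whose first $r_i$ rows select the coordinates in its segment. Now (\ref{eq:cond}) requires each coordinate of $h$ to vanish at $k$ distinct points, except that coordinate $0$ must vanish at $k+1$ points when $\deg D=1$. For these matrices $\Delta_D\neq0$ in the first case, and $\ell_D(z)$ is a nonzero multiple of $z_0$ in the second.

{\it Step 2: different residues give different forms.} Let $D$ and $D'$ have degree one and be incongruent modulo $N$, say with $r_i>r_i'$. Suppose that $\ell_D$ and $\ell_{D'}$ are proportional over the field of rational functions in the indeterminates. Exchanging the $j$th and $(j+1)$st rows of $A_i$ changes $\ell_D$ at most by a sign if $j\neq r_i$. It changes $\ell_{D'}$ at most by a sign if $j=r_i$. These exchanges generate all row permutations. So every permutation of the rows of $A_i$ takes $\ell_D$ to a proportional form, and the two forms remain linearly dependent under every specialization.

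Use the matrices of Step 1, with the segment of $i$ placed first. This segment contains $0$ but not $N-1$. Exchanging two rows of $A_i$ replaces $0$ by $N-1$ in it. This turns $\ell_D(z)$ from a nonzero multiple of $z_0$ into a nonzero multiple of $z_{N-1}$, a contradiction.

{\it Step 3: the frame.} Multiply together all $\det A_i$, one $\Delta_D$ for each residue class of degree zero, and one factor
\[
\ell_D(z)\ell_{D'}(z')-\ell_D(z')\ell_{D'}(z)
\]
for each pair of distinct residue classes of degree one. The product is a nonzero polynomial in the entries of the $A_i$, $z$ and $z'$, with degree bounded in terms of $m$ and $N$. For large $q$ we can choose values in $\F_q$ at which it does not vanish. Then $z$ and $z'$ span a plane $\Pi$, and the kernels of the forms $\ell_D$ cut $\Pi$ in distinct lines.

Consider evaluation at infinity on $M(D)$. If $\deg D=0$, it is injective because $\Delta_D\neq0$. Counting conditions gives $\dim M(D)\geq N$, so it is a bijection onto $\F_q^N$. If $\deg D<0$, then $M(D)$ contains a space $M(D')$ with $\deg D'=0$, of codimension at most $-\deg D$. Hence evaluation is surjective, and counting conditions again gives $\dim M(D)=N-\deg D$. If $\deg D=1$, evaluation is injective since $M(D)\subseteq M(D-\uv)$. Its image is then the kernel of $\ell_D$, by the definition of that determinant.

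Let $E=\{f\in M:f(\infty)\in\Pi\}$ and $\psi(f)=f(\infty)\in\Pi\cong\F_q^2$. Put $E_1(d)=E\cap M_1(d+1)$, and $E_i(d)=E\cap M_i(d)$ for $i>1$. By the previous paragraph, $\dim E(D)=1-\deg D$ whenever $\deg D\leq0$. For $\deg D=0$, the map $\psi$ takes $E(D)$ bijectively onto the line $\Pi\cap\ker\ell_{D+\uv}$.
\end{IEEEproof}

\section{From Signed Transversals to Transversals}\label{sec:abs}

The question of when several subgroups have a common transversal was raised by Kolountzakis \cite{Kol}; see also \cite{ALS}. We need the following sufficient condition.

\begin{theorem}\label{thm:trans}
Let $V_1,\ldots,V_n$, with $n\geq2$, be subgroups of equal order of a finite abelian group $Y$, not necessarily distinct. Suppose that they have a signed transversal. Let $q$ be a prime power that is sufficiently large in terms of $|Y|$ and $n$, and let $W_1,\ldots,W_n$ be distinct one-dimensional subspaces of $\F_q^2$. Then the subgroups $V_i\times W_i$ of $G=Y\times\F_q^2$ have a transversal.
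\end{theorem}

The proof follows the absorption scheme of Keevash \cite{K}, which builds on work of Glock, K\"uhn, Lo and Osthus \cite{GKLO} and of Delcourt and Postle \cite{DP}. Bowtell and Keevash \cite{BK} treat a related hypergraph, with four directions, for the toroidal queens problem. We give all the steps.

We may assume that $\bigcap V_i=0$, since we can factor out this subgroup and lift a transversal arbitrarily. Let $X$ be the disjoint union of the sets $G/(V_i\times W_i)$. Regard each $e\in G$ as an edge on $X$, whose $i$th vertex is the coset $e+(V_i\times W_i)$. A transversal is a perfect matching of this hypergraph.

Choose linear maps $\pi_i\colon\F_q^2\to\F_q$ with kernels $W_i$. The $i$th vertex of $(y,z)$ is described by its \emph{class} $(i,y+V_i)$ and its \emph{position} $\pi_i(z)$. Thus each class is a copy of $\F_q$. For $k\neq i$, the map $\pi_k$ is a bijection from each coset of $W_i$ to $\F_q$. With $\nu=|V_i|$, all degrees equal $\nu q$ and all codegrees are at most $\nu$.

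We write $[e]$ for the basis elements of the group ring $\Z[G]$. The \emph{boundary} map $\partial\colon\Z[G]\to\Z^X$ sends an edge to the sum of its vertices. Let $\Lambda$ be its image. We identify sets with their indicator vectors and write $|x|$ for the $\ell^1$-norm. Let $w$ be the signed transversal, and let $W$ be a one-dimensional subspace different from all $W_i$. The boundary of $\sum_{y\in Y,z\in W}w(y)[(y,z)]$ is $X$, so
\begin{equation}\label{eq:lattice}
X\in\Lambda .
\end{equation}

In this section implied constants depend only on $|Y|$ and $n$, and $\Ot(K)$ means $O(K(\log q)^{O(1)})$. We use the fact that, in a lattice with a fixed finite generating set, every vector $x$ is a signed sum of $O(|x|)$ generators.

\subsection{Short integer solutions}

In the group ring of an abelian group, put $\langle h_1,\ldots,h_j\rangle=\prod_{i}([h_i]-1)$. A \emph{$j$-cube} is an element $[a]\langle h_1,\ldots,h_j\rangle$. The $j$-cubes span $I^j$, where $I$ is the ideal of elements with coefficient sum zero. We have
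\begin{equation}\label{eq:moves}
[a]\langle h,\ldots\rangle=\langle h,\ldots\rangle+\langle a,h,\ldots\rangle,\qquad
\langle h+h',\ldots\rangle=\langle h,\ldots\rangle+\langle h',\ldots\rangle+\langle h,h',\ldots\rangle .
\end{equation}
Put $d=n-1$. Given $a_1,\ldots,a_r$, let $z_S=\prod_{i\in S}([a_i]-1)$ for $S\subseteq[r]$. Expanding $\prod(1+z_{\{i\}})$ and grouping the large sets by their first $d$ elements gives
\begin{equation}\label{eq:expand}
[a_1+\cdots+a_r]=\sum_{|S|<d}z_S+\sum_{|S|=d}\Big[\sum_{i>\max S}a_i\Big]z_S .
\end{equation}

\begin{lemma}\label{lem:cubes}
Every $x\in I^d\subseteq\Z[\F_q]$ is a signed sum of $\Ot(|x|)$ $d$-cubes.
\end{lemma}

\begin{IEEEproof}
Let $q=p^r$, and fix a basis $\varepsilon_1,\ldots,\varepsilon_r$ of $\F_q$ over $\F_p$.

{\it Case 1: $p<d$.} Apply (\ref{eq:expand}) to each term $[a]$ of $x$, where $a_i$ is the component of $a$ along $\varepsilon_i$. This writes $x$ as $\sum_{|S|<d}x_S$ plus a signed sum of $\Ot(|x|)$ $d$-cubes. Here $x_S$ is the alternating sum of the images of $x$ under the coordinate projections indexed by the subsets of $S$. So $|x_S|=O(|x|)$, and $x_S$ lies in the ideal $I^d$ of the group spanned by $\{\varepsilon_i:i\in S\}$. That group has bounded order, and hence $x_S$ is a signed sum of $O(|x|)$ $d$-cubes. There are $\Ot(1)$ sets $S$.

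{\it Case 2: $p\geq d$.} Clearly $x$ is a signed sum of at most $|x|$ $1$-cubes. Suppose that it is a signed sum of $K$ $j$-cubes, where $j<d$. Call the addition or subtraction of a $(j+1)$-cube a \emph{move}. It suffices to reach zero in $\Ot(K)$ moves.

By (\ref{eq:moves}), one move removes a factor $[a]$, applies additivity in one argument, or transfers a minus sign into an argument. For an integer $0\leq b<p$, we can pass from $\langle h,bh',\ldots\rangle$ to $\langle bh,h',\ldots\rangle$ in $O(\log p)$ moves. Indeed, write $b=2b'+b''$ with $b''\in\{0,1\}$. Then $O(1)$ moves lead to $\langle2h,b'h',\ldots\rangle+b''\langle h,h',\ldots\rangle$, and we use induction and additivity. After expanding all arguments in the basis and collecting terms, $\Ot(K)$ moves therefore lead to
\[
\sum_{i_1\leq\cdots\leq i_j}\langle b_{i_1\cdots i_j}\varepsilon_{i_1},\varepsilon_{i_2},\ldots,\varepsilon_{i_j}\rangle,\qquad b_{i_1\cdots i_j}\in\F_p .
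\]
This element still lies in $I^{j+1}$. Consider the additive map to $\F_p$ that sends $[a]$ to the product of the coordinates $i_1,\ldots,i_j$ of $a$. It vanishes on $I^{j+1}$, because differences of order $j+1$ kill polynomials of degree $j$. On the displayed sum it equals $b_{i_1\cdots i_j}$ times a divisor of $j!$. Since $j<p$, all the coefficients $b_{i_1\cdots i_j}$ vanish, and the sum is zero.
\end{IEEEproof}

Every $d$-cube placed in a class $(i,y+V_i)$ is the boundary of a vector of norm at most $2^d$. For this, take
\begin{equation}\label{eq:cube}
[(y,z)]\prod_{k\neq i}\big([(0,w_k)]-1\big),\qquad w_k\in W_k .
\end{equation}
Its boundary vanishes outside that class, and $\pi_i(z)$ and the $\pi_i(w_k)$ can be prescribed freely.

\begin{lemma}\label{lem:fill}
Every $x\in\Lambda$ is the boundary of a vector of norm $\Ot(|x|)$.
\end{lemma}

\begin{IEEEproof}
Let $x=\partial\xi\neq0$. By (\ref{eq:moves}), an element of $I^j\subseteq\Z[\F_q^2]$, with $1\leq j<d$, is congruent modulo $I^{j+1}$ to a sum of $\Ot(1)$ $j$-cubes. To see this, expand in a basis over $\F_p$ and move the integer coefficients into the first argument. Applying this for $j=1,\ldots,d-1$ and for each $y\in Y$, we can write
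\[
\xi=\xi_0+\xi_1+\xi_2 ,
\]
where $\xi_0$ is supported on $Y\times\{0\}$, the vector $\xi_1\in\Z[Y]\otimes I$ has norm $\Ot(1)$, and $\xi_2\in\Z[Y]\otimes I^d$.

The vector $\partial\xi_0$ is supported on the positions $0$ and has the same class sums as $x$. So its norm is at most $|x|$. It lies in a lattice that does not depend on $q$, and we may replace $\xi_0$ by a vector of norm $O(|x|)$ with the same boundary. Now $\partial\xi_2=x-\partial\xi_0-\partial\xi_1$ has norm $\Ot(|x|)$, and its restriction to each class lies in $I^d$. Lemma~\ref{lem:cubes} and (\ref{eq:cube}) complete the proof.
\end{IEEEproof}

\begin{lemma}\label{lem:integral}
For every $R\subseteq X$ there is a nonnegative $\eta\in\Z[G]$ of norm $\Ot(|R|)$ with the following property. Every $L\subseteq R$ that belongs to $\Lambda$ equals $\partial\xi$ for some $\xi\in\Z[G]$ with $-\eta\leq\xi\leq\eta$.
\end{lemma}

\begin{IEEEproof}
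Every element of $\F_q$ is a subset sum of the $O(\log q)$ elements $2^k\varepsilon_i$ with $2^k<p$. Let $B$ be the set of vertices whose position is a sum of fewer than $d$ of these elements. Then $|B|=\Ot(1)$. By (\ref{eq:expand}) and (\ref{eq:cube}), every vertex $u$ can be written as
\[
u=\varphi(u)+\partial\xi_u ,
\]
where $\varphi(u)\in\Z^B$, and both $\varphi(u)$ and $\xi_u$ have norm $\Ot(1)$.

For the sets $L$ in question, the vectors $\varphi(L)=\sum_{u\in L}\varphi(u)$ lie in $\Lambda$ and have norm at most some $K=\Ot(|R|)$. Among them choose a maximal family $x_1,\ldots,x_k$ whose subset sums are distinct. Then $2^k\leq(2kK+1)^{|B|}$, so $k=\Ot(1)$. By maximality, every $\varphi(L)$ is a combination of the $x_j$ with coefficients in $\{0,1,-1\}$. By Lemma~\ref{lem:fill}, $x_j=\partial\xi_j'$ with $|\xi_j'|=\Ot(|R|)$. Let $\eta$ be the sum of the entrywise absolute values of all the $\xi_j'$ and of all the $\xi_u$ with $u\in R$.
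\end{IEEEproof}

\subsection{Removing the negative coefficients}

Let $\cP$ be the set of boundaries of nonnegative vectors in $\Z[G]$. A set of vertices belongs to $\cP$ exactly when it has a perfect matching.

\begin{lemma}\label{lem:exchange}
Let $e$ be an edge, and let $Q\subseteq X$ satisfy $|Q|\leq q/\log q$. In each of the following statements, $M$ can be taken to be a matching of $O(1)$ edges that avoids $Q$.
\begin{enumerate}
\item[(1)] There are $M$ and edges $e^{(1)},\ldots,e^{(n)}$, where $e^{(i)}$ has the same $i$th vertex as $e$, such that $\partial\big([e]-\sum_i[e^{(i)}]+M\big)\in\cP$.
\item[(2)] Given any edges $f_1,\ldots,f_n$, where $f_i$ has the same $i$th vertex as $e$, there is $M$ such that $\partial\big(\sum_i[f_i]-[e]+M\big)\in\cP$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Choose elements $h_k$ and $h_{ik}$, for $i\neq k$, uniformly and independently from $\{0\}\times W_k$. Write $h_S=\sum_{k\in S}h_k$, and $h_{i,S}=\sum_{k\in S}h_{ik}$ for $S\subseteq[n]\setminus\{i\}$. The vectors
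\[
T_0=[e]\prod_k(1-[h_k]),\qquad T_i=\big([f_i]-[e+h_i]\big)\prod_{k\neq i}(1-[h_{ik}])
\]
have boundary zero, since the projection to each $G/(V_k\times W_k)$ kills one factor.

For (1), take $e^{(i)}=e+h_i$, and let $M$ list the edges $e+h_S$ with $|S|\geq2$ even. The identity $\partial T_0=0$ gives the required membership in $\cP$. For (2), expand $\sum_i[f_i]-[e]+T_0-\sum_{i\geq1}T_i$. The terms $[e]$, $[f_i]$ and $[e+h_i]$ cancel. Let $M$ list the remaining terms with a negative sign, which are
\[
e+h_S\ \ (|S|\geq3\text{ odd}),\qquad f_i+h_{i,S}\ \ (|S|\geq2\text{ even}),\qquad e+h_i+h_{i,S}\ \ (|S|\text{ odd}).
\]

It remains to show that $M$ is a matching avoiding $Q$ with positive probability. Fix $k$. The $k$th vertex of a listed edge lies in a fixed class. Its position is a constant plus the $\pi_k$-images of its \emph{surviving} random summands, namely those whose last index is not $k$. These images are independent and uniform. Each listed edge has two random summands with different last indices, so at least one survives.

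Different listed edges have different sets of survivors. Within one family, and for fixed $i$, the set $S$ is determined by $S\setminus\{k\}$ and its parity. In (2), an edge of the first family retains at least two of $h_1,\ldots,h_n$, while the other edges retain at most one. For those other edges, any survivor determines $i$. For the same $i$, the last two families are distinguished by $h_i$ if $k\neq i$, and by the parity of $|S|$ if $k=i$.

Thus two given vertices coincide with probability at most $1/q$, and each lies in $Q$ with probability at most $|Q|/q$. A union bound over $O(1)$ events completes the proof.
\end{IEEEproof}

Put $\theta=q^{-1/(2n^2)}$. To apply Lemma~\ref{lem:exchange}, we pair each negative edge with a positive edge at each of its vertices. A routing network keeps the number of possible pairings small. For a related use of networks, see \cite{HMMP}.

\begin{lemma}\label{lem:absorber}
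Let $R\subseteq X$ have size $O(\theta q)$. There is a matching $M^*$ with $\Ot(\theta q)$ edges, avoiding $R$, such that $L\cup V(M^*)$ has a perfect matching for every $L\subseteq R$ that belongs to $\Lambda$.
\end{lemma}

\begin{IEEEproof}
Take $\eta$ from Lemma~\ref{lem:integral}. A \emph{token} is a copy of an edge together with a sign. Create $\eta(e)$ positive and $\eta(e)$ negative tokens of each edge $e$, and call these tokens \emph{original}. For each vertex $u$ that they cover, take a network from Theorem~\ref{thm:Benes}. Its inputs are indexed by the original negative tokens through $u$, and its outputs by the original positive tokens through $u$. At each node of this network place two new tokens, one of each sign, of a single arbitrary edge through $u$. In total there are $\Ot(\theta q)$ tokens.

Each negative token is given a list of \emph{allowed partners} at each of its vertices. They are positive tokens through that vertex.
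\begin{itemize}
\item For an original token at $u$, the allowed partner is the positive token placed at its input in the network of $u$.
\item For a token placed at a node of the network of $u$, the allowed partners at $u$ are the positive tokens at the out-neighbours of the node and, if the node is an output, the original token indexing it. At its other vertices, the allowed partner is the positive token at the same node.
\end{itemize}
So each negative token has $O(1)$ allowed $n$-tuples of partners.

Apply Lemma~\ref{lem:exchange}(1) to every positive token $f$, obtaining edges $f^{(1)},\ldots,f^{(n)}$ and a matching. Then apply Lemma~\ref{lem:exchange}(2) to every negative token and every allowed tuple $(f_1,\ldots,f_n)$, using the edges $f_1^{(1)},\ldots,f_n^{(n)}$. In each application let $Q$ consist of $R$ and the vertices of all earlier matchings; its size is $\Ot(\theta q)\leq q/\log q$. Let $M^*$ be the union of all these matchings.

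Given $L$, select original tokens whose signed sum has boundary $L$. At every vertex $u$ there are at least as many selected positive tokens as selected negative ones. Join the inputs of the negative ones to outputs of positive ones by disjoint paths in the network of $u$. Select also both tokens at every node of these paths, which does not change the signed sum. Following the paths, each selected negative token receives an allowed tuple of selected partners. No positive token serves as a partner twice at the same vertex, so no $f^{(i)}$ is used twice.

Now add the relations (1) for the selected positive tokens and the relations (2) for these tuples. Add also the boundaries of the unused edges $f^{(i)}$ of the selected positive tokens, and of the unused edges of $M^*$. We obtain $L+\partial M^*\in\cP$. This vector is the indicator of $L\cup V(M^*)$.
\end{IEEEproof}

\subsection{Completing the matching}

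\begin{lemma}\label{lem:nibble}
Let $X'\subseteq X$ omit $\Ot(\theta q)$ vertices. Suppose that $X'$ has the same class sums as the boundary of some real vector. Then some matching inside $X'$ covers all but $O(q^{1-1/(2n)})$ vertices of $X'$.
\end{lemma}

\begin{IEEEproof}
Let $\Sigma$ be the space of real vectors that are supported on $X'$ and have the class sums of some real boundary. Take $x\in\Sigma$. There are numbers $b_y=O(\|x\|_\infty)$ such that the mean of $x$ on each class $(i,y_0+V_i)$ equals $\sum_{y\in y_0+V_i}b_y$. Let $x'$ be $x$ minus its class means. Give the edge $e=(y,z)$ the weight
\[
\frac{b_y}{q}+\frac{1}{\nu q}\sum_{u\in e}x'(u).
\]
For fixed $y$, as $e$ runs through the $q$ edges containing a given vertex, each of its other vertices runs through a whole class. Hence the boundary of this weighting is $x$. The weights are $O(\|x\|_\infty/q)$. Now discard the edges that are not inside $X'$. A vertex of $X'$ loses at most $\nu|X\setminus X'|$ edges. So the new boundary differs from $x$ by a vector of $\Sigma$ whose maximum norm is $\Ot(\theta)\|x\|_\infty$.

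Start with weight $1/(\nu q)$ on every edge inside $X'$. The boundary differs from $X'$ by a vector of $\Sigma$ of maximum norm $\Ot(\theta)$. Correct this error repeatedly as above. The errors decrease geometrically, and in the limit we have weights $\omega(e)=(1+o(1))/(\nu q)$ on the edges inside $X'$, with boundary exactly $X'$.

Keep each such edge independently with probability $\nu q\,\omega(e)/2$. By Chernoff's bound, with positive probability all degrees in $X'$ are $\nu q/2+O(q^{2/3})$. Apply Theorem~\ref{thm:MR} and take a largest matching of the partition.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:trans}]
Through every vertex $u$ there are $q$ edges that pairwise meet only in $u$, obtained by fixing $y$. Put each vertex into a set $R$ independently with probability $\theta$. By Chernoff's bound we may assume that $|R|=O(\theta q)$ and that, for every $u$, at least $\theta^{n-1}q/2$ of these edges have all their other vertices in $R$. Enlarge $R$ so that it has equally many vertices in each class, keeping $|R|=O(\theta q)$.

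Take $M^*$ from Lemma~\ref{lem:absorber}, and let $X'=X\setminus(R\cup V(M^*))$. The class sums of $R$ are proportional to those of $X$, so Lemma~\ref{lem:nibble} applies. It leaves $O(q^{1-1/(2n)})=O(\theta^nq)$ vertices of $X'$ uncovered. Cover them one at a time by disjoint edges whose other vertices lie in $R$. This is possible because each earlier edge excludes at most $n-1$ of the $\theta^{n-1}q/2$ choices.

We now have a matching $M$ that covers $X'$ and part of $R$. Let $L$ be the rest of $R$. By (\ref{eq:lattice}), $L=X-\partial M-\partial M^*$ belongs to $\Lambda$. So $L\cup V(M^*)$ has a perfect matching, and together with $M$ it forms a perfect matching of $X$.
\end{IEEEproof}

\section{Ordered Orthogonal Arrays from Periodic Frames}\label{sec:main}

We can now combine the two kinds of frames.

\begin{theorem}\label{thm:main}
For every $m\geq2$ there is a number $v_0(m)$ such that, for each integer $v\geq v_0(m)$, some $v$-frame has a transversal. Consequently, an $OOA(t,m,t,v)$ exists for all $v\geq v_0(m)$ and all $t\geq2$.
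\end{theorem}

\begin{IEEEproof}
Factor $v$ into powers of distinct primes. Let $q$ be the largest of these prime powers. Only finitely many integers have $q$ below a given bound, so $q\to\infty$ as $v\to\infty$. We may assume that $q\geq m$. Let $a$ be the product of the prime powers in the factorization that are less than $m$, and write $v=aqv'$. Since $a$ divides $(m-1)!$, it has finitely many possible values. Each of the remaining prime powers has a frame of index one by Example~\ref{ex:rational}. Taking products, we are done if $a=1$, and otherwise it suffices to find an $aq$-frame with a transversal.

For each possible $a\geq2$, fix an $a$-frame $E$ with a balanced $N$-periodic map $\psi\colon E\to Y$, as given by Theorem~\ref{thm:small}. The numbers $N$ and $|Y|$ are then bounded in terms of $m$. For large $q$, Theorem~\ref{thm:large} gives a $q$-frame $E'$ with a map $\psi'\colon E'\to\F_q^2$ of the same period $N$.

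Let $D_1,\ldots,D_n$ represent the $n=N^{m-1}$ residue classes modulo $N$ of vectors of degree zero. The subgroups $V_i=\psi(E(D_i))$ have equal order and have a signed transversal. The lines $W_i=\psi'(E'(D_i))$ are distinct. If $q$ is large enough in terms of $m$, Theorem~\ref{thm:trans} gives a transversal of the subgroups $V_i\times W_i$. These subgroups are the images under the $N$-periodic map $\psi\times\psi'$. By Proposition~\ref{prop:pullback}, the $aq$-frame $E\times E'$ has a transversal. The arrays are now given by Proposition~\ref{prop:frame}.
\end{IEEEproof}

\section{A Comparison with Earlier OOA Constructions}\label{sec:compare}

Two standard sources of OOAs, both reviewed in \cite{CMPS}, are linear constructions and the repetition of columns of an orthogonal array. We explain why they do not give Theorem~\ref{thm:main}.

Suppose that the alphabet is an abelian group $A$ of order $v$, and that the rows of an $OOA(t,m,t,v)$ form a subgroup of $A^{mt}$. Projection onto a left-justified set of $t$ columns is an isomorphism, so it is also an isomorphism on Sylow subgroups. We obtain an $OOA(t,m,t,q_1)$, where $q_1$ is the smallest prime power in the factorization of $v$. Keep the rows with prescribed entries in columns $(1,1),\ldots,(1,t-2)$. On these $q_1^2$ rows, the columns $(1,t-1),(2,1),\ldots,(m,1)$ form an orthogonal array of strength two, and so $m\leq q_1+1$. Thus the product bound is exact for additive arrays, and the arrays of Theorem~\ref{thm:main} are necessarily nonadditive when they exceed it.

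Lawrence's construction \cite{Lawrence} builds an $OOA(t,m,t,v)$ by repeating columns of an orthogonal array of strength $t$ and index one. If $t=2h+\delta$ with $\delta\in\{0,1\}$, that array must have $mh+\delta$ columns. It can have at most $v+t-1$ columns \cite[Theorem 2.19]{HSS}, so
\[
(m-2)\lfloor t/2\rfloor\leq v-1 .
\]
For fixed $v$ and $m\geq3$, this method reaches only finitely many strengths, whatever orthogonal arrays are available.

The idea of using a large prime power factor of the alphabet to lower the index of an array is older; see Blanchard \cite{Blanchard}, who extends a method of Wilson. There the prime power has to grow with the number of column sets to be covered. Periodic frames are what make our threshold independent of $t$.

\section{Nets, Sequences and Codes}\label{sec:other}

A \emph{$(0,k,s)$-net in base $v$} is a set of $v^k$ points of $[0,1)^s$ that has exactly one point in each box
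\[
\prod_{i=1}^{s}\big[a_iv^{-k_i},(a_i+1)v^{-k_i}\big),\qquad k_i\geq0,\quad \sum_i k_i=k,\quad 0\leq a_i<v^{k_i},
\]
with integers $a_i$ and $k_i$. A sequence $x_0,x_1,\ldots$ is a \emph{$(0,s)$-sequence in base $v$} if, for all $j,k\geq0$, the points $x_n$ with $jv^k\leq n<(j+1)v^k$ form a $(0,k,s)$-net. The value $0$ is the best possible value of Niederreiter's quality parameter. The product construction gives such sequences for $s\leq q_1$ \cite{Nbook}.

\begin{theorem}\label{thm:seq}
For every $s\geq1$ and every $v\geq v_0(s+1)$, there is a $(0,s)$-sequence in base $v$. Hence the largest dimension of a $(0,s)$-sequence in base $v$ tends to infinity with $v$.
\end{theorem}

\begin{IEEEproof}
Let $m=s+1$, and take a $v$-frame $E$ with a transversal $T$ from Theorem~\ref{thm:main}. Put $K_k=E(-k\uv)$ and $K=\bigcup_{k\geq0}K_k$. Each coset of $K_k$ in $K$, for $k\geq1$, splits into $v$ cosets of $K_{k-1}$. Order these arbitrarily, except that $K_{k-1}$ comes first inside $K_k$. Each coset of $K_0$ contains one element of $T$. We thus obtain an enumeration $f_0,f_1,\ldots$ of $T\cap K$, in which the $f_n$ with $jv^k\leq n<(j+1)v^k$ are the elements of $T$ in one coset of $K_k$. Define
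\[
x_n=\Big(\sum_{d\geq0}\delta_{i,d}(f_n)\,v^{-d-1}\Big)_{i=2}^{m}.
\]
Choose the labelings that define the digits independently and uniformly at random. With probability one, none of these countably many expansions is eventually equal to $v-1$. Fix such labelings. Then $x_n\in[0,1)^s$, and membership in a box is decided by the leading digits. Proposition~\ref{prop:frame}, with $D=-k\uv$, shows that every block is a $(0,k,s)$-net.
\end{IEEEproof}

For two words indexed by $[m]\times[s]$, let $k_i$ be the length of their common initial segment in block $i$. Their NRT distance is $ms-\sum k_i$. A code with $v^t$ words has minimum distance at most $ms-t+1$, and it is MDS when equality holds \cite{RT,Skr}. Two distinct rows of an $OOA(t,m,s,v)$ satisfy $\sum k_i<t$, so Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}
Let $v\geq v_0(m)$. For all $s$ and $t$ with $2\leq t\leq ms$, there is an MDS code in the NRT metric with $m$ blocks of length $s$ and $v^t$ words over an alphabet of size $v$.
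\end{corollary}

Our proof gives a very large value of $v_0(m)$, and we have not tried to optimize it. The only general lower bound used here is $v_0(m)\geq m-1$, which comes from strength two. The true growth of $v_0(m)$ remains open. Our method also says nothing about small alphabets, for example whether an $OOA(t,4,t,10)$ exists for every $t$.

\begin{thebibliography}{99}

\bibitem{ALS} S.~Aivazidis, M.~Loukaki, and B.~Sambale, ``Common transversals and complements in abelian groups,'' arXiv:2308.06559, 2023.

\bibitem{Benes} V.~E.~Bene\v{s}, ``Optimal rearrangeable multistage connecting networks,'' \emph{Bell Syst. Tech. J.}, vol.~43, pp.~1641--1656, 1964.

\bibitem{Blanchard} J.~L.~Blanchard, ``A construction for orthogonal arrays with strength $t\geq3$,'' \emph{Discrete Math.}, vol.~137, pp.~35--44, 1995.

\bibitem{BK} C.~Bowtell and P.~Keevash, ``The $n$-queens problem,'' arXiv:2109.08083, 2021.

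\bibitem{CMPS} A.~G.~Castoldi, L.~Moura, D.~Panario, and B.~Stevens, ``Ordered orthogonal array construction using LFSR sequences,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, pp.~1336--1347, 2017.

\bibitem{CES} S.~Chowla, P.~Erd\H{o}s, and E.~G.~Straus, ``On the maximal number of pairwise orthogonal Latin squares of a given order,'' \emph{Canad. J. Math.}, vol.~12, pp.~204--208, 1960.

\bibitem{DP} M.~Delcourt and L.~Postle, ``Refined absorption: a new proof of the existence conjecture,'' arXiv:2402.17855, 2024.

\bibitem{EGJ} S.~Ehard, S.~Glock, and F.~Joos, ``Pseudorandom hypergraph matchings,'' arXiv:1907.09946, 2019.

\bibitem{Faure} H.~Faure, ``Discr\'epance de suites associ\'ees \`a un syst\`eme de num\'eration (en dimension $s$),'' \emph{Acta Arith.}, vol.~41, pp.~337--351, 1982.

\bibitem{GKLO} S.~Glock, D.~K\"uhn, A.~Lo, and D.~Osthus, ``The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$,'' \emph{Mem. Amer. Math. Soc.}, vol.~284, 2023.

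\bibitem{HSS} A.~S.~Hedayat, N.~J.~A.~Sloane, and J.~Stufken, \emph{Orthogonal Arrays: Theory and Applications}. Springer, 1999.

\bibitem{HMMP} J.~Hyde, N.~Morrison, A.~M\"uyesser, and M.~Pavez-Sign\'e, ``Spanning trees in pseudorandom graphs via sorting networks,'' arXiv:2311.03185, 2023.

\bibitem{K2} P.~Keevash, ``The existence of designs II,'' arXiv:1802.05900, 2018.

\bibitem{K} P.~Keevash, ``A short proof of the existence of designs,'' arXiv:2411.18291, 2024.

\bibitem{Kol} M.~N.~Kolountzakis, ``Multi-lattice tiles,'' \emph{Int. Math. Res. Not.}, pp.~937--952, 1997.

\bibitem{Lawrence} K.~M.~Lawrence, ``A combinatorial characterization of $(t,m,s)$-nets in base $b$,'' \emph{J. Combin. Des.}, vol.~4, pp.~275--293, 1996.

\bibitem{Leighton} F.~T.~Leighton, \emph{Introduction to Parallel Algorithms and Architectures: Arrays, Trees, Hypercubes}. Morgan Kaufmann, 1992.

\bibitem{Mason} R.~C.~Mason, \emph{Diophantine Equations over Function Fields}. Cambridge University Press, 1984.

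\bibitem{MR} M.~Molloy and B.~Reed, ``Near-optimal list colorings,'' \emph{Random Structures Algorithms}, vol.~17, pp.~376--402, 2000.

\bibitem{MS} G.~L.~Mullen and W.~Ch.~Schmid, ``An equivalence between $(t,m,s)$-nets and strongly orthogonal hypercubes,'' \emph{J. Combin. Theory A}, vol.~76, pp.~164--174, 1996.

\bibitem{N} H.~Niederreiter, ``Point sets and sequences with small discrepancy,'' \emph{Monatsh. Math.}, vol.~104, pp.~273--337, 1987.

\bibitem{Nbook} H.~Niederreiter, \emph{Random Number Generation and Quasi-Monte Carlo Methods}. SIAM, 1992.

\bibitem{NX} H.~Niederreiter and C.~Xing, ``Low-discrepancy sequences and global function fields with many rational places,'' \emph{Finite Fields Appl.}, vol.~2, pp.~241--273, 1996.

\bibitem{RT} M.~Yu.~Rosenbloom and M.~A.~Tsfasman, ``Codes for the $m$-metric,'' \emph{Probl. Inf. Transm.}, vol.~33, pp.~45--52, 1997.

\bibitem{SW} K.-U.~Schmidt and C.~Wei{\ss}, ``Existence of small ordered orthogonal arrays,'' arXiv:2109.01586, 2021.

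\bibitem{Skr} M.~M.~Skriganov, ``Coding theory and uniform distributions,'' \emph{St. Petersburg Math. J.}, vol.~13, pp.~301--337, 2002.

\bibitem{Sti} H.~Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed. Springer, 2009.

\end{thebibliography}

\end{document}
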